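\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
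\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mC}{\operatorname{mC}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}
\title{Demazure modules for the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the modules that a Borel subalgebra of the queer Lie superalgebra $\q_n$ generates from the extremal weight spaces of polynomial representations. Their characters are partial versions of Schur $P$-polynomials. We prove a Demazure character formula for these modules, in terms of Demazure--Lusztig operators at $t=-1$, and we determine the permutations to which it applies. For a given $w\in S_n$, the formula holds for all regular highest weights exactly when the Schubert variety $X_w$ is smooth, and for all sufficiently regular ones exactly when $w$ avoids $3412$. If $w$ contains $3412$ then, for every regular highest weight, no element of the Hecke algebra produces the character. We also show that the structure sheaf of a queer Schubert supervariety represents the motivic Chern class of $X_w$ at $y=1$ if and only if $w$ avoids $3412$.
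\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article develops a theory of \defn{Demazure modules} for the queer Lie superalgebra $\q_n$. It grows out of a question of Marberg and Scrimshaw about shifted forms of key polynomials. We recall that question first and then state our results.

\subsection{Key polynomials and their shifted analogues}

In an irreducible $\mathfrak{gl}_n$-module of highest weight $\lambda$, the vector of weight $w\lambda$ generates a module over the Borel subalgebra. By Demazure's formula \cite{Andersen,Demazure,Joseph}, the character of this module is the \defn{key polynomial}
\begin{equation}\label{classical-eq}
\kappa_{w\lambda}=\pi_w x^\lambda=\sum_{v\le w}\overline\pi_v x^\lambda .
\end{equation}
Here $\pi_i$ is the isobaric divided difference operator and $\overline\pi_i=\pi_i-1$. Key polynomials interpolate between the monomial $x^\lambda$ and the Schur polynomial $s_\lambda$.

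Marberg and Scrimshaw \cite{MS1} defined $P$- and $Q$-key polynomials, which are partial versions of Schur $P$- and $Q$-polynomials, and asked what they mean in geometry or representation theory. The obvious place to look is $\q_n$, whose irreducible polynomial characters are multiples of Schur $P$-polynomials \cite{Sergeev}. In \cite{MS2} they realize their polynomials using $\q_n$-crystals. They also point out that they know of no theory of Demazure modules for $\q_n$, and that it is unclear whether the Weyl group governs any filtration of the representations.

The $P$-key polynomials turn out not to be characters of Borel submodules in general (Proposition~\ref{nogo-prop}). So the representation theory of $\q_n$ calls for a different shifted analogue of $\kappa_{w\lambda}$, and this is our subject.

\subsection{A Demazure character formula}

Call $\alpha\in\NN^n$ a \defn{strict composition} if its nonzero entries are distinct. Let $\lambda=\lambda(\alpha)$ be the partition sorting $\alpha$. Let $u(\alpha)$ and $w(\alpha)$ be the shortest and longest permutations taking $\lambda$ to $\alpha$. Write $\beta\preceq\alpha$ if $\lambda(\beta)=\lambda$ and $u(\beta)\le u(\alpha)$ in Bruhat order.

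Let $L(\lambda)$ be the irreducible $\q_n$-module of highest weight $\lambda$, and let $d_\lambda$ be the dimension of its highest weight space. Write $\fb\subset\q_n$ for the standard Borel subalgebra. The \defn{Demazure module} of $\alpha$ and its \defn{normalized character} are
\[
V_\alpha:=U(\fb)L(\lambda)_\alpha\qquad\text{and}\qquad \chi_\alpha:=d_\lambda^{-1}\ch V_\alpha .
\]
We have $\chi_\lambda=x^\lambda$, while $\chi_\alpha=P_\lambda(x_1,\dots,x_n)$ when $\alpha$ is weakly increasing.

The operators that take the place of $\overline\pi_i$ are
\[
T_if:=\frac{x_i+x_{i+1}}{x_i-x_{i+1}}(f-s_if)-f .
\]
These are the \defn{Demazure--Lusztig operators} at $t=-1$. They satisfy the braid relations, so $T_v$ is defined for $v\in S_n$. Let
\[
A_\alpha:=T_{u(\alpha)}x^\lambda\qquad\text{and}\qquad K_\alpha:=\sum_{\beta\preceq\alpha}A_\beta .
\]
The $A_\alpha$ are specializations of the nonsymmetric Hall--Littlewood polynomials considered, for instance, in \cite{HLMW}. The queer analogue of \eqref{classical-eq} is the identity
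\begin{equation}\label{main-eq}
\chi_\alpha=K_\alpha .
\end{equation}

\begin{theorem}\label{main-thm}
There is a constant $c_n$ such that the following holds for every strict composition $\alpha\in\NN^n$, where $\lambda=\lambda(\alpha)$ and $w=w(\alpha)$.
\begin{enumerate}
\item[(a)] If $w$ avoids $3412$ and $4231$, then \eqref{main-eq} holds.
\item[(b)] If $w$ avoids $3412$ and unequal entries of $\alpha$ differ by at least $c_n$, then \eqref{main-eq} holds.
\item[(c)] If $w$ contains $3412$, then \eqref{main-eq} fails. In fact $\chi_\alpha$ is not a linear combination of the polynomials $T_vx^\lambda$ for $v\in S_n$.
\item[(d)] If $w$ contains $4231$ and $\lambda=(n-1,\dots,1,0)$, then \eqref{main-eq} fails.
\end{enumerate}
\end{theorem}

The Schubert variety $X_w$, indexed here so that $\dim X_w=\ell(w)$, is smooth if and only if $w$ avoids $3412$ and $4231$ \cite{LS}. Call $\lambda\in\NN^n$ \defn{regular} if $\lambda_1>\dots>\lambda_n$. Theorem~\ref{main-thm} then gives a trichotomy.

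\begin{corollary}
Fix $w\in S_n$ and let $\lambda$ range over the regular partitions. The identity $\chi_{w\lambda}=K_{w\lambda}$ holds for all $\lambda$ if $X_w$ is smooth. It holds for all sufficiently regular $\lambda$, but not for all $\lambda$, if $X_w$ is singular and $w$ avoids $3412$. It holds for no $\lambda$ if $w$ contains $3412$.
\end{corollary}

Here are some further properties.
\begin{itemize}
\item We have $V_\beta\subseteq V_\alpha$ in $L(\lambda)$ if and only if $\beta\preceq\alpha$ (Lemma~\ref{basic-lem}). Thus Bruhat order does filter $L(\lambda)$. The polynomials $\chi_\alpha$ are linearly independent, unlike the $P$-key polynomials.
\item If $w(\alpha)$ avoids $312$, then $\chi_\alpha$ is a generating function for flagged shifted tableaux (Corollary~\ref{flag-cor}). Generating functions of this kind were proposed in \cite{PW}.
\item The coefficients of $K_\alpha-\chi_\alpha$ can have either sign (Proposition~\ref{defect-prop}). By part (c), the error cannot be repaired by passing to a Kazhdan--Lusztig basis element or any other element of the Hecke algebra.
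\end{itemize}

\subsection{Schubert supervarieties}

Part (b) comes from geometry. The flag supervariety $\cX$ of the supergroup $Q(n)$ is a thickening of the ordinary flag variety $X$. Its Schubert cells go back to Voronov and Manin \cite{VM}. Let $\cX_w$ be the scheme-theoretic closure of the cell indexed by $w$. Its structure sheaf has a class in the equivariant $K$-theory of $X$. The same ring contains the \defn{motivic Chern class} $\mC_y(X_w)$ of Brasselet, Sch\"urmann, and Yokura \cite{BSY}.

\begin{theorem}\label{k-thm}
We have $[\cO_{\cX_w}]=\mC_{1}(X_w)$ if and only if $w$ avoids $3412$.
\end{theorem}

The link between motivic Chern classes and Demazure--Lusztig operators is due to Aluffi, Mihalcea, Sch\"urmann, and Su \cite{AMSS}; see also \cite{MNS,MSu}. The closest earlier results on the super side that we know concern the determinantal ideals defined by one rank condition \cite{LaS,NSS}. Theorem~\ref{hilb-thm} computes the Hilbert series for any nested family of rank conditions. We reach all $3412$-avoiding permutations from there by a graph embedding, which was used for ordinary Schubert varieties in \cite{Pawlowski,Singh}.

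\subsection{Open problems}

Our results leave two questions open. First, the constant $c_n$ comes from a vanishing theorem and is not explicit. It would be good to know exactly which weights satisfy \eqref{main-eq} when $X_w$ is singular and $w$ avoids $3412$. Second, we do not compute $\chi_\alpha$ when $w(\alpha)$ contains $3412$. Theorem~\ref{main-thm}(c) shows that a formula for this case must use more than the operators $T_i$.

\subsection{Outline}

Section~\ref{mod-sect} sets up the modules and operators and proves Theorem~\ref{main-thm}(a). Section~\ref{obs-sect} proves parts (c) and (d). Section~\ref{k-sect} treats Schubert supervarieties and proves part (b) together with Theorem~\ref{k-thm}.

\section{Demazure modules and their characters}\label{mod-sect}

We work over $\CC$, and characters and dimensions ignore parity. Let $[n]=\{1,\dots,n\}$ and $[p,q]=\{p,\dots,q\}$. Write $\e_1,\dots,\e_n$ for the standard basis of $\mathbb{Z}^n$. Permutations act on compositions so that $(w\lambda)_{w(i)}=\lambda_i$. For an interval $I$, let $S_I$ be its symmetric group and $\lambda_I=(\lambda_i)_{i\in I}$. Let $\circ$ be the Demazure product. It acts on compositions with $s_i\circ\alpha=s_i\alpha$ if $\alpha_i>\alpha_{i+1}$ and $s_i\circ\alpha=\alpha$ otherwise.

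\subsection{Polynomial representations}

The Lie superalgebra $\q_n$ consists of the block matrices $\left(\begin{smallmatrix}a&b\\ b&a\end{smallmatrix}\right)$ acting on $\CC^{n|n}$. Let $\g_{ij}$ be the $(1|1)$-dimensional subspace in which $a$ and $b$ are multiples of the $(i,j)$ matrix unit. Set
\[
\fh=\bigoplus_i\g_{ii},\qquad \fb=\bigoplus_{i\le j}\g_{ij},\qquad \q_I=\bigoplus_{i,j\in I}\g_{ij}\quad\text{for }I\subseteq[n].
\]
A module is \defn{polynomial} if it is a summand of a direct sum of tensor powers of $\CC^{n|n}$. This property survives restriction to $\q_I$.

By Sergeev's theorem \cite{Sergeev} (see also \cite[Ch.~3]{CW}), polynomial modules are semisimple. Up to parity change, the simple ones are the modules $L(\lambda)$ for strict partitions $\lambda\in\NN^n$, and
\[
\ch L(\lambda)=d_\lambda P_\lambda(x_1,\dots,x_n)\qquad\text{with } d_\lambda=2^{\lceil\ell(\lambda)/2\rceil}.
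\]
All weights of $L(\lambda)$ lie in the convex hull $\Pi_\lambda$ of $S_n\lambda$, and the weight spaces at the vertices have dimension $d_\lambda$. We abbreviate $L(\lambda)_\alpha$ to $L_\alpha$. We use the shifted tableau formula for $P_\lambda$, and the resulting branching rule, from \cite[\S III.8]{Macdonald}.

Let $U_i=U(\g_{i+1,i})$. For $w\in S_n$ let $U_w=U_{i_1}\cdots U_{i_l}$, where $i_1\cdots i_l$ is a reduced word for $w$. The next lemma shows that the choice of word will not matter.

\begin{lemma}\label{basic-lem}
Let $\alpha$ be a strict composition sorting to $\lambda$.
\begin{enumerate}
\item[(a)] We have $U_iV_\alpha=V_{s_i\circ\alpha}$. In particular $V_{w\lambda}=U_wL_\lambda$.
\item[(b)] For $\beta\in S_n\lambda$, the module $V_\alpha$ contains $L_\beta$ if $\beta\preceq\alpha$, and otherwise has no weight $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak p=\fb+\g_{i+1,i}$. By the PBW theorem, $U_iV_\alpha=U(\mathfrak p)L_\alpha$. This is a module for a copy of $\mathfrak{sl}_2$, so it equals $U(\mathfrak p)L_\gamma$ for $\gamma=s_i\circ\alpha$. Since $\gamma_i\le\gamma_{i+1}$, the point $\gamma-\e_i+\e_{i+1}$ lies outside $\Pi_\lambda$. Hence $\g_{i+1,i}L_\gamma=0$ and $U(\mathfrak p)L_\gamma=V_\gamma$, which proves (a).

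The containment in (b) follows from (a) and the subword property of Bruhat order. On each line parallel to $\e_i-\e_{i+1}$, the weights of $U_iV_\alpha$ are symmetric under $s_i$, and the highest one is a weight of $V_\alpha$. By induction, all weights of $V_\alpha$ lie in the convex hull of $\{\beta:\beta\preceq\alpha\}$. This hull contains no other vertex of $\Pi_\lambda$.
\end{proof}

We often use the following consequence of semisimplicity. Suppose $S$ is an $\fh$-stable space of highest weight vectors of weight $\mu$ in a polynomial module. Then $S$ generates a sum of copies of $L(\mu)$, so
\begin{equation}\label{iso-eq}
\ch U(\q_n)S=(\dim S)P_\mu\qquad\text{and}\qquad \ch U_wS=(\dim S)\chi_{w\mu}.
\end{equation}

\begin{proposition}\label{nogo-prop}
No positive multiple of the $P$-key polynomial $\kappa^{\mathsf P}_{1,(2)}=(x_1+x_2)(x_1+x_3)$ is the character of a $\fb$-submodule of a polynomial module.
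\end{proposition}

\begin{proof}
Such a submodule would have the weight $\e_2+\e_3$ but not the weight $2\e_2$. Then $(1,1)$ would be a highest weight for $\q_{\{2,3\}}$, but this partition is not strict.
\end{proof}

\subsection{Demazure--Lusztig operators}

The operator $T_i$ commutes with multiplication by polynomials symmetric in $x_i$ and $x_{i+1}$, and $T_i1=-1$. For $p>q$ we have
\begin{equation}\label{T-eq}
T_i(x_i^px_{i+1}^q)=x_i^qx_{i+1}^p+2\sum_{0<k<p-q}x_i^{p-k}x_{i+1}^{q+k}.
\end{equation}
Also $(T_i+1)s_i=-(T_i+1)$ and $(T_i+1)^2=0$. Evaluating on $1$ and on $x_i$ verifies the operator identity
\begin{equation}\label{bern-eq}
T_i\,x_{i+1}^{-1}\,T_i=-x_i^{-1}.
\end{equation}

For general $t$, the sum of $T_{u(\beta)}x^\lambda$ over $\beta\in S_n\lambda$ is the Hall--Littlewood polynomial $P_\lambda(x;t)$; see, e.g., \cite{NR}. At $t=-1$ this says that
\begin{equation}\label{sum-eq}
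\sum_{\beta\in S_n\lambda}A_\beta=P_\lambda(x_1,\dots,x_n).
\end{equation}
Let $\cS_\lambda$ be the $\QQ$-span of $\{T_vx^\lambda:v\in S_n\}$. It is stable under each $T_i$. It is spanned by the $A_\beta$, since $T_vx^\lambda=\pm x^\lambda$ when $v\lambda=\lambda$.

\begin{lemma}\label{unique-lem}
For $\beta,\gamma\in S_n\lambda$, the coefficient of $x^\gamma$ in $A_\beta$ is $\delta_{\beta\gamma}$. Consequently $\chi_\alpha=K_\alpha$ if and only if $\chi_\alpha\in\cS_{\lambda(\alpha)}$.
\end{lemma}

\begin{proof}
The exponents in $T_ix^\mu$ lie on the segment from $\mu$ to $s_i\mu$. So $T_i$ preserves the span of the $x^\mu$ with $\mu\in\Pi_\lambda$, and also the span of those for which $\mu$ is not a vertex. Modulo the latter span, $T_ix^\beta\equiv x^{s_i\beta}$ when $\beta_i>\beta_{i+1}$, by \eqref{T-eq}. The first claim follows by induction. Thus an element of $\cS_\lambda$ is determined by its coefficients at the vertices. These coefficients agree for $\chi_\alpha$ and $K_\alpha$ by Lemma~\ref{basic-lem}(b).
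\end{proof}

\begin{example}
For $\lambda=(2,1,0)$ we have
\[
K_{102}=x^{210}+x^{120}+x^{201}+x^{102}+2x^{111},\qquad K_{021}=x^{210}+x^{120}+x^{201}+x^{021}+2x^{111},
\]
and $A_{012}=x^{012}-2x^{111}$. By Theorem~\ref{main-thm}(a), both $V_{102}$ and $V_{021}$ contain the whole $(1,1,1)$ weight space. Their intersection is therefore not a sum of Demazure modules, in contrast to what happens for $\mathfrak{gl}_n$.
\end{example}

\subsection{Smooth permutations}

The following observation is due to Gasharov \cite{Gasharov}.

\begin{lemma}\label{gas-lem}
If $w\in S_n$ avoids $3412$ and $4231$, then in the one-line notation of $w$ or of $w^{-1}$ the letters after $n$ are decreasing.
\end{lemma}

\begin{proof}
Suppose not, and let $b=w(n)$. The word $w$ has a subword $n,x,y$ with $x<y$, and $x<b$ since $w$ avoids $4231$. It also has a subword $x',y'$ with $b<x'<y'$, and $x'$ precedes $n$ for the same reason. Then $x',n,x,b$ is a $3412$ pattern.
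\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}(a)]
We use induction on $n$. The cases $n=1$ and $\lambda=0$ are trivial. By Lemma~\ref{unique-lem} it is enough to show that $\ch V_\alpha\in\cS_\lambda$. Lemma~\ref{gas-lem} leaves two cases.

\smallskip\noindent\emph{Case 1: $n=w(a)>w(a+1)>\dots>w(n)$.}
If $a>1$ then $w(a-1)<w(a)$, so $\lambda_{a-1}>0$ because $w$ is longest in its coset. Let $w'\in S_{n-1}$ be obtained by deleting $n$ from $w$. There is $y\in S_{n-1}$ that is the shortest element of both $wS_{[a,n]}$ and $w'S_{[a,n-1]}$. Then $V_\alpha=U_yW$, where $W=U(\q_{[a,n]})L_\lambda$. By \eqref{iso-eq} and \eqref{sum-eq},
\[
\ch W=d_\lambda\,x_1^{\lambda_1}\cdots x_{a-1}^{\lambda_{a-1}}P_{\lambda_{[a,n]}}(x_a,\dots,x_n)\in\cS_\lambda .
\]
If $p<a$ and $p<q$ then $\g_{pq}W=0$, by considering weights. So the highest weight vectors for $\q_{[a,n-1]}$ in $W$ are highest weight vectors for $\q_{[n-1]}$. Let $S_\mu$ be the space of those with weight $\mu\in\NN^{n-1}$. Then $V_\alpha=\bigoplus_\mu U_{w'}S_\mu$, and so
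\begin{equation}\label{branch-eq}
\ch V_\alpha=\sum_\mu(\dim S_\mu)\,x_n^{|\lambda|-|\mu|}\chi_{w'\mu}.
\end{equation}
Each $\mu$ that occurs is a strict partition beginning with $\lambda_1,\dots,\lambda_{a-1}$. Its stabilizer lies in $S_{[a,n-1]}$, so $w(w'\mu)=w'$. Let $Y=\sum T_v$, summed over the $v\le y$ that increase on $[a,n-1]$. By induction and \eqref{sum-eq},
\[
\chi_{w'\mu}=K_{w'\mu}=Y\bigl(x_1^{\lambda_1}\cdots x_{a-1}^{\lambda_{a-1}}P_{\mu_{[a,n-1]}}(x_a,\dots,x_{n-1})\bigr).
\]
Substituting this into \eqref{branch-eq} gives $\ch V_\alpha=Y\ch W\in\cS_\lambda$.

\smallskip\noindent\emph{Case 2: $n=w^{-1}(a)>w^{-1}(a+1)>\dots>w^{-1}(n)$.}
Here $\alpha_a\le\dots\le\alpha_n$, and $\alpha_a$ is the leftmost entry of $\alpha$ equal to $b:=\lambda_n$. Delete all entries equal to $b$ to get $\alpha'\in\NN^r$. The permutation $w(\alpha')$ avoids both patterns. Let $W=V_{(\alpha',b,\dots,b)}$. By induction and \eqref{iso-eq},
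\[
\ch W=d_\lambda K_{\alpha'}\cdot(x_{r+1}\cdots x_n)^b\in\cS_\lambda .
\]
By Lemma~\ref{basic-lem}, $W$ is a $\q_{[a,r]}$-module and $V_\alpha=U(\q_{[a,n]})W$. The first $r$ entries of each weight of $W$ exceed $b$, and the others equal $b$. In particular $\g_{pq}W=0$ whenever $p<q$ and $q>r$. So the highest weight vectors for $\q_{[a,r]}$ in $W$ are highest weight vectors for $\q_{[a,n]}$. It follows from \eqref{iso-eq} that we obtain $\ch V_\alpha$ from $\ch W$ by the substitution
\[
P_\nu(x_a,\dots,x_r)(x_{r+1}\cdots x_n)^b\mapsto P_{(\nu,b,\dots,b)}(x_a,\dots,x_n),
\]
where all entries of each $\nu$ exceed $b$. By \eqref{sum-eq}, this substitution is the operator $\sum T_v$, summed over the shortest representatives of $S_{[a,n]}/(S_{[a,r]}\times S_{[r+1,n]})$. Hence $\ch V_\alpha\in\cS_\lambda$.
\end{proof}

\begin{corollary}\label{flag-cor}
Suppose $w=w(\alpha)$ avoids $312$. Then $\chi_\alpha$ is the generating function for the marked shifted tableaux of shape $\lambda(\alpha)$, with no marks on the diagonal, whose entries in row $i$ are at most $\max\{w(1),\dots,w(i)\}$.
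\end{corollary}

\begin{proof}
Case 1 applies to $w$, and $w'$ again avoids $312$. In \eqref{branch-eq}, the number $d_\lambda^{-1}\dim S_\mu$ counts the fillings of the shifted shape $\lambda/\mu$ by $n'$ and $n$, where $\mu$ agrees with $\lambda$ in the first $a-1$ rows. The bounds for $w'$ agree with those for $w$ in these rows and equal $n-1$ in the others. The result follows by induction.
\end{proof}

\section{Pattern obstructions}\label{obs-sect}

We now prove the negative parts of Theorem~\ref{main-thm}. The idea is to restrict to faces of weight polytopes until a direct calculation becomes possible.

\subsection{Restriction to faces}

Write $f\langle p,c\rangle$ for the coefficient of $x_p^c$ in $f$, with the remaining variables renumbered in order as $x_1,\dots,x_{n-1}$. If all exponents in $f$ are at least $c$, then dividing by $(x_ix_{i+1})^c$ and setting one variable to zero gives
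\begin{equation}\label{face-eq}
(T_if)\langle i+1,c\rangle=-f\langle i,c\rangle\qquad\text{and}\qquad (T_if)\langle i,c\rangle=f\langle i+1,c\rangle-2f\langle i,c\rangle .
\end{equation}
If all exponents are at most $c$, the same formulas hold with the two positions $i$ and $i+1$ exchanged.

\begin{lemma}\label{face-lem}
Let $c\in\{\lambda_1,\lambda_n\}$, and let $\lambda'$ be $\lambda$ with one entry $c$ removed. If $f\in\cS_\lambda$ then $f\langle p,c\rangle\in\cS_{\lambda'}$ for all $p\in[n]$.
\end{lemma}

\begin{proof}
This is true for $f=x^\lambda$, so we only need to see that it passes from $f$ to $T_if$. For $p\in\{i,i+1\}$ use \eqref{face-eq}. For other $p$, the polynomial $(T_if)\langle p,c\rangle$ is $T_i$ or $T_{i-1}$ applied to $f\langle p,c\rangle$.
\end{proof}

For an interval $I$ and $w\in S_n$, let $w_I$ be the Demazure product of the letters from $S_I$ in a reduced word for $w$. By the subword property, $w_I$ is the largest element of $S_I$ below $w$.

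\begin{lemma}\label{hered-lem}
Suppose $\alpha=w\lambda$ satisfies \eqref{main-eq}. Then so do the following compositions:
\begin{enumerate}
\item[(a)] the result $\alpha'$ of deleting from $\alpha$ a first, last, largest, or smallest entry $\alpha_p$;
\item[(b)] the composition $w_I\lambda_I$, for any interval $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the root spaces in $\fb$ that raise the $p$th entry of a weight, and those that lower it. In each of the four cases, one of these two families is empty or kills $L_\alpha$. By the PBW theorem, the part of $V_\alpha$ in which the $p$th entry equals $\alpha_p$ is $U(\fb\cap\q_{[n]\setminus\{p\}})L_\alpha$. If $\beta$ is formed by sorting the entries of $\alpha$ outside position $p$, then $L_\beta$ consists of highest weight vectors for $\q_{[n]\setminus\{p\}}$. So \eqref{iso-eq} gives
\[
\chi_{\alpha'}=\chi_\alpha\langle p,\alpha_p\rangle=K_\alpha\langle p,\alpha_p\rangle .
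\]
By Lemma~\ref{unique-lem} we must show that this lies in $\cS_{\lambda(\alpha')}$. Lemma~\ref{face-lem} does so when $\alpha_p$ is largest or smallest.

Suppose $p=n$ and $\beta\preceq\alpha$, so that $\beta_n\le\alpha_n$. Let $a$ be the last index with $\lambda_a=\beta_n$. Then $A_\beta=T_vT_{n-1}\cdots T_ax^\lambda$ for some $v\in S_{n-1}$. By \eqref{T-eq} and induction, $T_{n-1}\cdots T_ax^\lambda$ is the monomial $x^{s_{n-1}\cdots s_a\lambda}$ plus terms of lower degree in $x_n$. Hence $A_\beta\langle n,\alpha_n\rangle$ is zero if $\beta_n<\alpha_n$, and lies in $\cS_{\lambda(\alpha')}$ if $\beta_n=\alpha_n$. The case $p=1$ is the same, using $T_1\cdots T_{a-1}x^\lambda$ for the first index $a$ with $\lambda_a=\beta_1$, and terms of higher degree in $x_1$.

(b) The part of $V_\alpha=U_wL_\lambda$ whose weights agree with $\lambda$ outside $I$ is $U_{w_I}L_\lambda$. So $\chi_{w_I\lambda_I}$ is the coefficient of $\prod_{i\notin I}x_i^{\lambda_i}$ in $K_\alpha$. This lies in $\cS_{\lambda_I}$ by repeated use of Lemma~\ref{face-lem}.
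\end{proof}

\subsection{The pattern 4231}

\begin{example}\label{68-ex}
Let $\delta=(3,2,1,0)$ and $D=(1+T_1)(1+T_3)$. The permutations below $4231$ form the two double cosets of $\langle s_1,s_3\rangle$ containing $1$ and $s_2$. The sum of $T_v$ over them is $D+DT_2D$. We have $Dx^\delta=x^{3210}+x^{2310}+x^{3201}+x^{2301}$ and
\[
T_2Dx^\delta=x^{3120}+x^{2130}+x^{3021}+x^{2031}+2x^{2220}+2x^{3111}+2x^{2121}+2x^{2211}.
\]
The value of $Dx^\mu$ at $(1,1,1,1)$ is $4(\mu_1-\mu_2)(\mu_3-\mu_4)$. Therefore $K_{0213}(1,1,1,1)=4+64=68$. On the other hand $P_\delta=\prod_{i<j}(x_i+x_j)$ takes the value $64$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main-thm}(d)]
Fix a $4231$ pattern in $w$, and let $c$ be the letter playing the role of $3$. Between the positions of the two middle letters there is an index $q$ with $w(q)<c\le w(q+1)$. Let $E=w([q])$. Let $d=\max E$, let $b$ be the largest element of $E$ below $c$, and let $a$ be the smallest element outside $E$. The pattern shows that $a<b<c<d$ and $c\notin E$.

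Define $y\in S_n$ as follows. It lists $E\setminus\{b,d\}$ in increasing order, then $d,b,c,a$, and then the remaining letters in increasing order. For $m<q$, the set $y([m+1,q])$ is the componentwise largest subset of $E$ of its size that has an element at most $b$. The set $w([m+1,q])$ is such a subset. Likewise, for $m>q$, the set $y([q+1,m])$ is the smallest subset of $[n]\setminus E$ of its size that has an element at least $c$, and $w([q+1,m])$ is such a subset. So $y\le w$ by the tableau criterion.

Let $I=[q-1,q+2]$ and $v\in yS_I$. If the pattern of $v$ on $I$ is below $4231$, then $v\le y\le w$. Otherwise $v([q])$ contains both $c$ and $d$. It then has more elements of $[c,n]$ than $E$ does, so $v\not\le w$.

Now extract the coefficient of $\prod_{i\notin I}x_{y(i)}^{\lambda_i}$ from $K_\alpha$ and from $P_\lambda$. Both results lie in $\cS_{\lambda_I}$ by Lemma~\ref{face-lem}. Since $\lambda_I=\delta+(k,k,k,k)$ for some $k$, Lemma~\ref{unique-lem} identifies them as $(x_1x_2x_3x_4)^k$ times $K_{0213}$ and $P_\delta$. By Example~\ref{68-ex}, some coefficient of $K_\alpha$ exceeds the corresponding coefficient of $P_\lambda$. This is impossible for $\chi_\alpha$.
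\end{proof}

\subsection{The pattern 3412}

For $n\ge4$ let $z=z_n$ be the permutation $n-1,\,n,\,n-2,\,n-3,\dots,3,\,1,\,2$. For example $z_4=3412$ and $z_5=45312$. Let $z'$ be the largest permutation with $z'(1)\neq n$, and let $z''$ be the largest with $z''(n)\ne1$. Both avoid $3412$ and $4231$. We have $v\le z$ if and only if $v\le z'$ and $v\le z''$.

Fix a regular partition $\lambda=(a,\nu,b)$, where $\nu$ has $n-2$ entries, and set $d=d_\lambda$. Let $L_{ij}\subseteq L(\lambda)$ be the sum of the weight spaces with first entry $a-i$ and last entry $b+j$. Let $V$, $V'$, and $V''$ be the intersections of $L_{11}$ with $V_{z\lambda}$, $V_{z'\lambda}$, and $V_{z''\lambda}$.

\begin{lemma}\label{meet-lem}
We have $V'+V''=L_{11}$ and $V'\cap V''=V$.
\end{lemma}

\begin{proof}
Let $J=[2,n-1]$ and define
\[
\fm=\q_J,\qquad \fu_1=\bigoplus_{j\in J}\g_{j1},\qquad \fu_2=\bigoplus_{j\in J}\g_{nj},\qquad \fz=\g_{n1}=[\fu_1,\fu_2].
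\]
Then $L_{00}=U(\fm)L_\lambda$. Taking products in $U(\q_n)$, consider the $\fm$-modules
\[
M=(\fu_1\fu_2\oplus\fz)\otimes L_{00},\qquad M'=\fu_1\fu_2\otimes L_{00},\qquad M''=\fu_2\fu_1\otimes L_{00}.
\]
We have $M=M'+M''$, and the action map $\phi\colon M\to L_{11}$ is onto by the PBW theorem. The permutation $z'$ is the largest element of $S_{[1,n-1]}S_{[2,n]}$, so Lemma~\ref{basic-lem} gives $V'=\phi(M')$. Similarly $V''=\phi(M'')$. This proves the first claim.

Next, $z$ is the largest element of $S_Js_1s_{n-1}S_J$. So $V=\phi(C\otimes L_{00})$, where $C\subseteq\fu_1\fu_2\cong\fu_1\otimes\fu_2$ is the $\fm$-submodule generated by $\g_{21}\g_{n,n-1}$. The even part of $\fm$ shows that $C$ contains $\g_{i1}\g_{nj}$ for all $i\neq j$ in $J$. Write $e_i^\epsilon\in\g_{i1}$ and $f_j^\epsilon\in\g_{nj}$ for the basis vectors of parity $\epsilon$. Applying $\g_{ji}$ to $e_i^\epsilon f_j^{\epsilon'}$ shows that
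\[
e_j^{\epsilon+\eta}f_j^{\epsilon'}\equiv\pm e_i^{\epsilon}f_i^{\epsilon'+\eta}\pmod C
\]
for all parities $\epsilon,\epsilon',\eta$. Hence $C$ has codimension at most two. But $C$ lies in the kernel of the bracket $\fu_1\otimes\fu_2\to\fz$, which has codimension two and equals $\fu_1\fu_2\cap\fu_2\fu_1$. We conclude that $V=\phi(M'\cap M'')$.

Let $R=\ker\phi$. It remains to show that $\phi(M')\cap\phi(M'')=\phi(M'\cap M'')$, and there are two cases.

First suppose $a\ge\nu_1+2$. The weight spaces with last entry $b+1$ form a $\q_{[n-1]}$-module. By the branching rule its highest weights have the form $(a,\nu)-\e_i$, and its isotypic part of type $(a-1,\nu)$ has character $2dP_{(a-1,\nu)}$. The submodule generated by $L_{01}$ is the sum of the other isotypic parts, and it meets $L_{11}$ in $V'$. Thus
\[
\dim L_{11}/V'=2\dim L_{00}=\dim M/M'.
\]
This forces $R\subseteq M'$, which gives the desired equality.

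Now suppose $a=\nu_1+1$. The module $U(\q_{\{1,2,n\}})L_\lambda$ has character $dP_{(a,a-1,b)}$, and $a-1\ge b+2$ because $n\ge4$. Its weight space of weight $(a-1,a-1,b+1)$ has dimension $4d$. This weight space is the image of
\[
M_0=(\g_{21}\g_{n2}\oplus\fz)\otimes L_\lambda,
\]
which has dimension $6d$. So $R\cap M_0$ has dimension $2d$. The weight $\lambda-\e_1+\e_2$ is extremal, so the kernel $R_0$ of $\g_{21}\otimes L_\lambda\to L(\lambda)$ has dimension $d$. Then $\g_{n2}R_0\subseteq R\cap M_0\cap M''$ has dimension $2d$, and therefore $R\cap M_0\subseteq M''$.

Apply the branching argument of the first case to $\q_{\{1,2,n\}}$. Since $(a-1,a-1)$ is not strict, it gives $\phi(\g_{21}\g_{n2}\otimes L_\lambda)=\phi(M_0)$. Hence $M'+(R\cap M'')$ contains $\fz\otimes L_\lambda$. This sum is $\fm$-stable, so it contains $\fz\otimes L_{00}$ and equals $M$. It follows that $M''=(M'\cap M'')+(R\cap M'')$. Thus $V''=V$, which finishes the proof.
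\end{proof}

\begin{proposition}\label{defect-prop}
The coefficient of $x_1^{a-1}x_n^{b+1}$ in $K_{z\lambda}-\chi_{z\lambda}$ is $2(-1)^nP_\nu(x_2,\dots,x_{n-1})$.
\end{proposition}

\begin{proof}
Let $f=x_1^aP_\nu(x_2,\dots,x_{n-1})$ and $\tau=s_1\cdots s_{n-2}s_{n-1}s_{n-2}\cdots s_1$. The permutations below neither $z'$ nor $z''$ form the coset $\tau S_{[2,n-1]}$, whose shortest element is $\tau$. By \eqref{sum-eq},
\[
K_{z\lambda}=K_{z'\lambda}+K_{z''\lambda}-P_\lambda+T_\tau(fx_n^b).
\]
By Theorem~\ref{main-thm}(a) and Lemma~\ref{meet-lem}, the coefficient of $x_1^{a-1}x_n^{b+1}$ in the sum of the first three terms is the same as in $\chi_{z\lambda}$.

Let $g=T_{n-2}\cdots T_1f$, and let $c$ be the last entry of $\nu$. All exponents in $f$ are at least $c$, so \eqref{face-eq} gives $g\langle n-1,c\rangle=\pm f\langle1,c\rangle=0$. Thus every exponent of $x_{n-1}$ in $g$ is at least $b+2$. By \eqref{T-eq}, the coefficient of $x_n^{b+1}$ in $T_{n-1}(gx_n^b)$ is $2x_{n-1}^{-1}g$. By \eqref{bern-eq}, the coefficient of $x_n^{b+1}$ in $T_\tau(fx_n^b)$ is then
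\[
2\,T_1\cdots T_{n-2}\,x_{n-1}^{-1}\,T_{n-2}\cdots T_1f=2(-1)^{n}x_1^{-1}f.\qedhere
\]
\end{proof}

The analysis of a minimal $3412$ pattern in the next proof is of a kind familiar from work on singular loci of Schubert varieties \cite{Cortez}.

\begin{proof}[Proof of Theorem~\ref{main-thm}(c)]
By Lemma~\ref{unique-lem} it suffices to show that \eqref{main-eq} fails. Take a counterexample $\alpha$ with $n$ minimal. Deleting the entry of $\alpha$ in position $1$, $n$, $w(1)$, or $w(n)$ deletes the corresponding letter from $w$. By Lemma~\ref{hered-lem}(a), every $3412$ pattern in $w$ must use all four of these letters. So the only such pattern is $j,n,1,i$, where $j=w(1)>i=w(n)$.

Since no other pattern occurs, the remaining letters are constrained as follows. Those before $n$ are less than $i$. Those after $1$ are greater than $j$. Those between $n$ and $1$ lie between $i$ and $j$, and they decrease. Hence
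\[
w=j,\ \sigma,\ n,\ j-1,j-2,\dots,i+1,\ 1,\ \rho,\ i,
\]
where $\sigma$ is an ordering of $[2,i-1]$ and $\rho$ is an ordering of $[j+1,n-1]$.

Let $I=[i-1,j+1]$. We have $w([i-1])\subseteq[j]$ and $[i-1]\subseteq w([j])$. So every $v\in S_I$ with $v\le w$ satisfies $v(i-1)\neq j+1$ and $v(j+1)\neq i-1$. The largest element of $S_I$ with these two properties is the copy of $z_{|I|}$. It lies below $w$ by the tableau criterion, so it is $w_I$.

Finally, $w(j)=1<w(j+1)$ forces $\lambda_j>0$, so $\lambda_I$ is regular. By Lemma~\ref{hered-lem}(b) the composition $z_{|I|}\lambda_I$ satisfies \eqref{main-eq}. This contradicts Proposition~\ref{defect-prop}.
\end{proof}

\section{Schubert supervarieties}\label{k-sect}

\subsection{Supervarieties and motivic Chern classes}

Let $\cM_{m,r}$ be the affine superspace whose points over a supercommutative algebra are the $m\times r$ matrices with arbitrary, not necessarily homogeneous, entries. Its coordinates are the even and odd parts of these entries. The supergroup $\cG=Q(n)$ is the group of invertible elements of $\cM_{n,n}$, through $\left(\begin{smallmatrix}a&b\\ b&a\end{smallmatrix}\right)\mapsto a+b$. Let $\cB\subseteq\cG$ be the upper triangular subgroup, and let $\cP\supseteq\cB$ be a block upper triangular subgroup. Ordinary letters $G,B,P,X$ denote underlying varieties, and $\sT\subseteq G$ is the diagonal torus.

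The quotient $\cX=\cG/\cP$ is a smooth supervariety \cite{Brundan,VM}. Let $\Omega_v$ be the translate by $v\in S_n$ of the group of block lower unitriangular matrices. Multiplication $\Omega_v\times\cP\to\cG$ is an open embedding, and the $\Omega_v$ are charts covering $\cX$. Define $\cX_w$ to be the scheme-theoretic image of the map $\cB\to\cX$ sending $b\mapsto bw\cP$.

Let $\cF$ be a torus-equivariant coherent sheaf on one of these supervarieties, and let $\cJ$ be the ideal generated by odd functions. We write $[\cF]$ for the class of $\gr\cF=\bigoplus_k\cJ^k\cF/\cJ^{k+1}\cF$ in the equivariant $K$-theory of the underlying variety.

Let $\mC$ denote the equivariant motivic Chern class at $y=1$. We use the following properties \cite{AMSS,BSY,FRW}. The class is additive on torus-stable constructible sets. It commutes with proper pushforward, with restriction to open sets, and with change of torus. It is multiplicative for products with smooth varieties. For a smooth variety it equals $\sum_p[\Omega^p]$.

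\begin{lemma}\label{orbit-lem}
Let $\cH\subseteq\cH'$ be subgroups of $Q(m)\times Q(r)$, each defined by the vanishing of certain matrix entries. Let them act on $\cM_{m,r}$ by left and right multiplication, and let $e$ be a complex matrix. If the ordinary orbits $He$ and $H'e$ have the same closure, then the two orbit maps $\cH\to\cM_{m,r}$ and $\cH'\to\cM_{m,r}$ have the same scheme-theoretic image.
\end{lemma}

\begin{proof}
Let $\mathfrak k\subseteq\mathfrak k'$ be the Lie superalgebras. The ring $\cO(\cH)$ embeds in its completion at the identity. So the ideal of the first image is $\{f:(uf)(e)=0\text{ for all }u\in U(\mathfrak k)\}$, and likewise for the second. The two ordinary orbits have the same tangent space at $e$. The differential of an orbit map is given by the same formula on even and odd elements. Hence $\mathfrak k'=\mathfrak k+\mathfrak s$, where $\mathfrak s$ consists of the elements whose vector fields vanish at $e$. By the PBW theorem $U(\mathfrak k')=U(\mathfrak k)+\mathfrak sU(\mathfrak k')$, so the ideals are equal.
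\end{proof}

\subsection{Nested rank conditions}

Let $\bs=(s_1,\dots,s_m)$ be a sequence with $s_i-s_{i-1}\in\{0,1\}$, where $s_0=0$. In this subsection these symbols are integers rather than transpositions. Put $s=s_m$ and let $r\ge s$. Let $Z_\bs(r)$ be the variety of $m\times r$ matrices whose first $i$ rows have rank at most $s_i$ for each $i$. Let $Z^\circ_\bs(r)$ be the subset where all these bounds are attained.

Let $E$ be the $m\times s$ matrix with a $1$ in position $(i,s_i)$ whenever $s_i>s_{i-1}$, and zeros elsewhere. Define $\cZ_\bs(r)\subseteq\cM_{m,r}$ to be the scheme-theoretic image of $(b,h)\mapsto bEh$, where $b\in\cM_{m,m}$ is lower triangular and $h\in\cM_{s,r}$. Its underlying variety is $Z_\bs(r)$. The image does not change if we restrict to a dense open subset of the domain.

Give both coordinates in position $(i,j)$ the weight $x_iy_j$. For a torus-stable constructible set $Z$ of matrices, put
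\[
\mathsf h(Z)=\frac{\mC(Z)|_0}{\prod_{i,j}(1-x_iy_j)}.
\]

\begin{theorem}\label{hilb-thm}
The Hilbert series of $\cZ_\bs(r)$ and the series $\mathsf h(Z_\bs(r))$ are both equal to
\begin{equation}\label{gt-eq}
\sum Q_{\mu^1/\mu^0}(x_1)\cdots Q_{\mu^m/\mu^{m-1}}(x_m)\,P_{\mu^m}(y_1,\dots,y_r),
\end{equation}
summed over all strict partitions $\emptyset=\mu^0\subseteq\dots\subseteq\mu^m$ with $\ell(\mu^i)\le s_i$ for each $i$. Consequently $[\cO_{\cZ_\bs(r)}]=\mC(Z_\bs(r))$.
\end{theorem}

\begin{proof}
We use two identities from \cite[\S\S III.2, III.5, III.8]{Macdonald}. The first is the Pieri rule
\begin{equation}\label{pieri-eq}
P_\mu(y)\prod_j\frac{1+xy_j}{1-xy_j}=\sum_\nu Q_{\nu/\mu}(x)P_\nu(y),
\end{equation}
in which only $\nu$ with $\ell(\nu)-\ell(\mu)\in\{0,1\}$ occur. The second says that if $\ell(\mu)=s$ then
\begin{equation}\label{sym-eq}
P_\mu(y_1,\dots,y_r)=\sum_{I\subseteq[r],\ |I|=s}P_\mu(y_I)\prod_{i\in I,\ j\notin I}\frac{y_i+y_j}{y_i-y_j}.
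\end{equation}
Recall also that $P_\mu(y_1,\dots,y_r)$ vanishes for $\ell(\mu)>r$, and that the remaining ones are linearly independent. We argue by induction on $m$, writing $\bs^-=(s_1,\dots,s_{m-1})$.

Consider the Hilbert series, first for $r=s$. We may take $h$ invertible. The last row of $bEh$ is $ch$, where $c\in\cM_{1,s}$ consists of entries of the last row of $b$. Changing coordinates from $c$ to $ch$ shows that $\cZ_\bs(s)=\cZ_{\bs^-}(s)\times\cM_{1,s}$. So \eqref{gt-eq} holds for $r=s$ by \eqref{pieri-eq}.

For $r>s$, the coordinate ring of $\cZ_\bs(r)$ is a polynomial $\q_r$-module that embeds in a sum of copies of $\cO(\cM_{s,r})$. By \eqref{pieri-eq} it involves only modules $L(\mu)$ with $\ell(\mu)\le s$. Its character is therefore determined by setting $y_{s+1}=\dots=y_r=0$. Doing so gives the character for $r=s$. This proves \eqref{gt-eq} for the Hilbert series.

For $\mathsf h$, by additivity it suffices to prove that $\mathsf h(Z^\circ_\bs(r))$ is the part of \eqref{gt-eq} with $\ell(\mu^i)=s_i$ for all $i$. Consider the vector bundle over the Grassmannian of $s$-planes in $\CC^r$ whose fiber consists of the matrices with rows in the given plane. It maps properly to the space of matrices, and $Z^\circ_\bs(r)$ lifts isomorphically. Over each standard chart, the lift is the product of the chart with $Z^\circ_\bs(s)$. The localization formula gives
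\[
\mathsf h(Z^\circ_\bs(r))=\sum_{|I|=s}\mathsf h(Z^\circ_\bs(s))(x;y_I)\prod_{i\in I,\ j\notin I}\frac{y_i+y_j}{y_i-y_j}.
\]
By \eqref{sym-eq}, the claim for $r=s$ implies the claim for all $r$.

If $s=s_{m-1}$, then $Z^\circ_\bs(s)=Z^\circ_{\bs^-}(s)\times\CC^s$, and the claim follows from \eqref{pieri-eq}. If $s=s_{m-1}+1$, then this product is the disjoint union of $Z^\circ_\bs(s)$ and $Z^\circ_{(\bs^-,s-1)}(s)$. The second set is covered by the previous case, so the claim again follows from \eqref{pieri-eq}.

The last assertion holds because an equivariant class on a vector space is determined by its restriction to the origin.
\end{proof}

\subsection{Permutations avoiding 3412}

Assume that $w$ is longest in its coset modulo the Weyl group of $P$, and let $X_w\subseteq X=G/P$ be its Schubert variety.

\begin{proposition}\label{vex-prop}
If $w$ avoids $3412$, then $[\cO_{\cX_w}]=\mC(X_w)$ in $K_\sT(X)$.
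\end{proposition}

\begin{proof}
By Fulton's theorem on essential sets \cite{Fulton}, the closure $Y_w$ of $BwB$ in the space of matrices is defined by the conditions
\[
\operatorname{rank}g_{[p,n]\times[1,q]}\le\operatorname{rank}w_{[p,n]\times[1,q]}.
\]
Only the essential pairs $(p,q)$ are needed. Since $w_0w$ is vexillary, these pairs can be ordered so that both $p$ and $q$ weakly decrease.

Let $g_i$ be the rows of $g$. The span of $\{g_i:i\ge p\}\cup\{\e_j:j>q\}$ has dimension $n-q+\operatorname{rank}g_{[p,n]\times[1,q]}$, and for essential $(p,q)$ these sets are nested. Choose a shuffle of $(g_n,\dots,g_1)$ and $(\e_n,\dots,\e_1)$ having all of them as initial segments. Let $\Gamma(g)$ be the $2n\times n$ matrix with these rows. Let $\bs$ record the ranks of the initial segments of $\Gamma(w)$.

The map $(g,h)\mapsto\Gamma(g)h$ is an open embedding $\cM_{n,n}\times\cG\to\cM_{2n,n}$. By construction, $Z_\bs(n)$ meets its image in $Y_w\times G$.

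The supervariety $\cZ_\bs(n)$ is the closure of the orbit of $\Gamma(w)$ under the lower triangular group on the left and $\cG$ on the right. The lower triangular group contains $\cB\times\cB$, acting separately on the two kinds of rows. Let $\cY_w$ be the scheme-theoretic closure of $\cB w\cB$. Lemma~\ref{orbit-lem} shows that $\cZ_\bs(n)$ meets $\cM_{n,n}\times\cG$ in $\cY_w\times\cG$. The same lemma shows that $\cY_w$ is the closure of $\cB w\cP$, so $\cY_w\cap\cG$ is the preimage of $\cX_w$.

Fix $v\in S_n$. We have found an open subset $\Omega_v\times\cP\times\cG$ of $\cM_{2n,n}$ on which
\[
\cZ_\bs(n)=(\cX_w\cap\Omega_v)\times\cP\times\cG .
\]
For $t\in\sT$ put $t'=v^{-1}tv$. Let $t$ act on $\cM_{2n,n}$ by scaling the two kinds of rows by $t$ and $t'$, and the columns by $t'^{-1}$. On our open subset this is the usual action on $\Omega_v$ times conjugation by $t'$ on $\cP\times\cG$.

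Restrict the equality of classes in Theorem~\ref{hilb-thm} to the fixed point $(v,1,1)$. On both sides, $\cP\times\cG$ contributes the nonzero factor $\prod(1+\theta)$, where $\theta$ runs over the characters of the cotangent space of $P\times G$. Cancelling it gives $[\cO_{\cX_w}]|_v=\mC(X_w)|_v$. Since $v$ is arbitrary, the classes are equal.
\end{proof}

\subsection{From sheaves to characters}

Let $\lambda$ be a strict partition, and let $\cP$ be the subgroup whose Weyl group is the stabilizer of $\lambda$. Then $L_\lambda$ is a $\cP$-submodule of $L(\lambda)$, on which $P$ acts by the character $\lambda$. Let $\cO(\lambda)$ be the ample line bundle on $X$ associated with $-\lambda$. For $\xi\in K_\sT(X)$, let $\Eu_\lambda(\xi)$ be the dual of the equivariant Euler characteristic of $\xi\otimes\cO(\lambda)$. The following is known \cite{AMSS,MNS,MSu}; we include the argument to fix conventions.

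\begin{lemma}\label{eu-lem}
We have $\Eu_\lambda(\mC(X_w))=K_{w\lambda}$.
\end{lemma}

\begin{proof}
Let $C_\beta\subseteq X$ be the Schubert cell indexed by $\beta\in S_n\lambda$, and let $f_\beta=\Eu_\lambda(\mC(C_\beta))$. By additivity it suffices to show that $f_\beta=A_\beta$. This is clear for $\beta=\lambda$. Suppose $\beta_i>\beta_{i+1}$, and let $P_i$ be the corresponding minimal parabolic subgroup. The proper map $P_i\times^BX\to X$ identifies $P_i\times^BC_\beta$ piecewise with $C_\beta\sqcup C_{s_i\beta}$. Localization on the line $P_i/B$ gives
\[
f_\beta+f_{s_i\beta}=(1+s_i)\left(\frac{1+x_{i+1}/x_i}{1-x_{i+1}/x_i}\,f_\beta\right)=(1+T_i)f_\beta.\qedhere
\]
\end{proof}

\begin{proposition}\label{serre-prop}
There is a constant $c_n$ such that, if unequal entries of $\lambda$ differ by at least $c_n$, then $\chi_{w\lambda}=\Eu_\lambda([\cO_{\cX_w}])$ for all $w\in S_n$.
\end{proposition}

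\begin{proof}
Let $\cL$ be the locally free sheaf on $\cX$ associated with the $\cP$-module $L_\lambda^*$. Taking matrix coefficients defines an injective map $L(\lambda)^*\to H^0(\cX,\cL)$. By the definition of $\cX_w$, a functional restricts to zero on $\cX_w$ if and only if it vanishes on $U(\fb)L_{w\lambda}=V_{w\lambda}$.

Let $\cF$ be $\cO_\cX$, or $\cO_{\cX_w}$, or the ideal sheaf of $\cX_w$. Then $\gr(\cF\otimes\cL)$ is a sum of $d_\lambda$ copies of $(\gr\cF)\otimes\cO(\lambda)$. Only finitely many pairs $(\cP,\cF)$ arise for a given $n$. By Fujita's vanishing theorem \cite[Thm.~1.4.35]{Lazarsfeld}, we can choose $c_n$ so that all these sheaves have no higher cohomology. Then $\cF\otimes\cL$ has none either, and the dual of $H^0(\cX,\cF\otimes\cL)$ has character $d_\lambda\Eu_\lambda([\cF])$.

For $\cF=\cO_\cX$ this character is $d_\lambda P_\lambda$, by Proposition~\ref{vex-prop} for $w_0$ together with Lemma~\ref{eu-lem} and \eqref{sum-eq}. Hence $H^0(\cX,\cL)=L(\lambda)^*$, as in Penkov's Borel--Weil theorem for generic weights \cite{Penkov}. Vanishing for the ideal sheaf shows that restriction to $\cX_w$ is onto. Thus $H^0(\cX_w,\cL)=V_{w\lambda}^*$, and the result follows.
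\end{proof}

\begin{proof}[Proof of Theorems~\ref{main-thm}(b) and \ref{k-thm}]
Suppose $w=w(\alpha)$ avoids $3412$ and unequal entries of $\alpha$ differ by at least $c_n$. Propositions~\ref{serre-prop} and \ref{vex-prop} and Lemma~\ref{eu-lem} give
\[
\chi_\alpha=\Eu_\lambda([\cO_{\cX_w}])=\Eu_\lambda(\mC(X_w))=K_\alpha .
\]
This proves Theorem~\ref{main-thm}(b).

The ``if'' part of Theorem~\ref{k-thm} is Proposition~\ref{vex-prop} with $\cP=\cB$. Conversely, suppose $[\cO_{\cX_w}]=\mC(X_w)$. The same chain of equalities then gives $\chi_{w\lambda}=K_{w\lambda}$ for all sufficiently regular $\lambda$. By Theorem~\ref{main-thm}(c), $w$ avoids $3412$.
\end{proof}

\end{document}
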